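\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

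\title[Exact sequences for compositions of exterior powers]
{Explicit exact sequences for compositions of exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $r$ and $s$ we write down a bounded complex over $\bZ$ whose terms are sums of $r$-fold tensor products of exterior powers and whose only cohomology is the functor $\Lambda^r\circ\Lambda^s$. This gives explicit short exact sequences that prove the composition law of a $\lambda$-ring, and solves a problem raised by Harris, K\"ock and Taelman. The construction applies to every polynomial functor over every commutative ring.
\end{abstract}

\maketitle

\section*{Introduction}

Among the axioms of a $\lambda$-ring, the composition law
\[
\lambda^r(\lambda^s(x))=P_{r,s}(\lambda^1(x),\dots,\lambda^{rs}(x))
\]
is the least transparent. In the Grothendieck ring of a scheme it is verified on a flag bundle, and the proof does not show which exact sequences of vector bundles are responsible for it. This becomes an obstacle for higher $K$-groups. Harris, K\"ock and Taelman \cite{HKT} define the operations $\lambda^r$ on Grayson's presentation \cite{Gra} of these groups, and reduce the composition law to the existence of suitable short exact sequences of polynomial functors over $\bZ$. They prove existence indirectly, by computing a Grothendieck group with methods of Green \cite{Gre} and Serre \cite{Ser}. At the end of their paper they raise the problem of describing the sequences. They could point to a solution for $\Lambda^2\circ\Lambda^2$, due to Akin and Buchsbaum \cite[p.~175]{AB85}, but knew of none for the families $\Lambda^r\circ\Lambda^2$ and $\Lambda^2\circ\Lambda^s$, and the general problem appeared to them harder than the classical plethysm problem. The operations have since been extended to relative $K$-groups \cite{KT}, to $K$-theory spaces \cite{BGMN} and to derived schemes \cite{Yu}. To our knowledge the problem has remained open.

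\medskip

In this paper we solve it for all $r$ and $s$. The polynomial $P_{r,s}$ has degree at most $r$, so a faithful answer should involve tensor products of no more than $r$ exterior powers. The following notion controls the number of factors.

\begin{defn*}
A polynomial functor $F$ has \emph{width at most $n$} if every weight $\mu=(\mu_1,\mu_2,\dots)$ of $F$ satisfies $\mu_i\le n$ for all $i$.
\end{defn*}

A functor of degree $d$ has width at most $d$, and $\Lambda^r\circ\Lambda^s$ has width at most $r$. We write $\Lambda^\nu=\Lambda^{\nu_1}\otimes\dots\otimes\Lambda^{\nu_n}$ for $\nu\in\bN^n$, and $F^{(k)}$ for the $k^{\rm th}$ cross-effect of $F$ restricted to the diagonal. Let $\cA^l(\mu,\nu)$ be the finite set of sequences $(A_1,\dots,A_l)$ of non-diagonal upper triangular $n\times n$ matrices over $\bN$ such that $A_1$ has row sums $\mu$, the column sums of $A_i$ are the row sums of $A_{i+1}$, and $A_l$ has column sums $\nu$. Our main results are as follows.

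\medskip

{\bf Theorem A} [Theorem~\ref{main}].
{\em Let $F$ be a polynomial functor of degree $d\ge1$ and width at most $n$ over a commutative ring $R$. There is a bounded complex $E_n^\bullet(F)$ with terms
\[
E_n^q(F)=\bigoplus_{k+l=d+q}\ \bigoplus_{\mu,\nu\in\bN^n}\ \bigoplus_{\cA^l(\mu,\nu)}F^{(k)}(R^n)_\mu\otimes\Lambda^\nu,
\]
and with a differential given by a closed formula, such that $H^0\cong F$ and $H^q=0$ for $q\neq0$. It is an exact functor of $F$ and commutes with base change.}

\medskip

{\bf Theorem B} [Theorem~\ref{plethysm}].
{\em For $F=\Lambda^r\circ\Lambda^s$ over $\bZ$ and $n=r$, this complex is a direct sum of functors $\Lambda^{\nu_1}\otimes\dots\otimes\Lambda^{\nu_r}$ indexed by pairs consisting of an $s$-uniform hypergraph with $r$ edges and a sequence of matrices. Its Euler characteristic is $P_{r,s}$, and its cycles and boundaries form short exact sequences of polynomial functors that prove the composition law.}

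\medskip

Sections~\ref{sec:pol} and~\ref{sec:cobar} fix notation and introduce a cobar complex for the monoid of upper triangular matrices. In section~\ref{sec:sym} we show that it resolves any polynomial functor by tensor products of symmetric powers. On a flag scheme the complex has an evident contraction, and the projective bundle formula lets us push this down.

\medskip

Section~\ref{sec:ext} contains the proof of Theorem~A. We shift the argument of $F$ by one degree with the Dold--Puppe construction \cite{DP}, resolve the result by symmetric powers, and shift back. The second shift turns symmetric powers into exterior powers. Proceeding in this order is what keeps the number of tensor factors equal to the width.

\medskip

Theorem~B is derived in section~\ref{sec:pleth}. In section~\ref{sec:K} we return to $K$-theory. We obtain the composition law on higher $K$-groups from named relations in Grayson's presentation, and a short proof of the following statement.

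\medskip

{\bf Theorem C} [Theorem~\ref{Kgroups}].
{\em For every commutative ring $R$ and all $m\ge0$, the $m^{\rm th}$ $K$-group of the category of polynomial functors of bounded degree over $R$ is $K_m(R)\otimes\bZ[s_1,s_2,\dots]$, where $s_i$ corresponds to $\Lambda^i$.}

\medskip

The case $R=\bZ$, $m=0$ is \cite[Theorem~8.5]{HKT}. The general case can also be extracted from the highest weight structure described by Krause \cite{KraHW}.

\medskip

The ingredients of our construction have a history. Finite resolutions of Weyl modules by divided powers were shown to exist by Akin and Buchsbaum \cite{AB88}, and were made explicit in characteristic zero by Zelevinsky \cite{Zel}. The closest predecessor of this paper is the work of Santana and Yudin \cite{SY}, who resolve Weyl modules over any ring using the bar complex of the Borel--Schur algebra and a vanishing theorem of Woodcock \cite{Woo}. The complex of section~\ref{sec:sym} is dual to theirs, with the Borel weight of rank one replaced by an arbitrary polynomial functor. Its exactness is an instance of the principle that a Borel subgroup computes the cohomology of the whole group \cite{CPSK}. That a shift exchanges symmetric and exterior powers is the d\'ecalage underlying Koszul and Ringel duality for polynomial functors \cite{Cha,Tou,Kra}. What we add is the combination of these ideas into Theorems~A and~B.

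\medskip

We should be plain about the limits of these results. The complexes are far from minimal and their Euler characteristics involve cancellation. They therefore give no positive rule for plethysm coefficients: the problem of \cite{HKT} turns out to be solvable without solving the classical one. Nor do we make progress on the deeper questions about $\lambda$-operations on higher $K$-groups, such as the conjectures of Beilinson and Soul\'e on their eigenspaces.

\section{Polynomial functors and their weights}\label{sec:pol}

In this section we recall the facts about polynomial functors that we need, and introduce the operators in terms of which all our differentials are written.

\medskip

Throughout, $R$ is a commutative ring, $\cP(R)$ is the category of finitely generated projective $R$-modules, and $d\ge1$. The set $\bN$ contains $0$. A \emph{polynomial functor of degree $d$} assigns to each $V$ in $\cP(R)$ a module $F(V)$ in $\cP(R)$, and to each pair $V,V'$ a homogeneous polynomial law
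\[
\Hom(V,V')\to\Hom(F(V),F(V'))
\]
of degree $d$, compatibly with identities and composition. Such a law is the same as a linear map defined on the divided power $\Gamma^d\Hom(V,V')$. These functors form an exact category $\Pol_d(R)$, in which exactness is tested on free modules $V$, and they can be base changed along ring homomorphisms. See \cite[\S8.1]{HKT} and \cite{Kra}.

\medskip

The action of diagonal matrices gives a decomposition $F(R^n)=\bigoplus F_\mu$ into \emph{weight spaces}, indexed by the $\mu\in\bN^n$ with $|\mu|=d$. We call $\mu$ a \emph{weight} of $F$ if $F_\mu\ne0$. Permuting the entries of $\mu$ or inserting zeros does not change $F_\mu$ up to isomorphism. The functor $F\mapsto F_\mu$ is exact and commutes with base change.

For an $n\times n$ matrix $A$ over $\bN$, let $\row A$ and $\col A$ be its vectors of row sums and column sums. If $b=(b_{ij})$ is a generic matrix and $b^A=\prod b_{ij}^{A_{ij}}$, we expand
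\[
F(b)=\sum_A b^A F_A .
\]
Multiplying $b$ on either side by a diagonal matrix shows that $F_A$ maps $F_{\col A}$ to $F_{\row A}$ and kills the other weight spaces.

\medskip

For $V$ in $\cP(R)$ we put $S^d_V=\Sym^d(V\otimes-)$ and $\Lambda^d_V=\Lambda^d(V\otimes-)$. Their weight spaces are
\[
S^\nu(V)=\Sym^{\nu_1}V\otimes\dots\otimes\Sym^{\nu_n}V
\quad\text{and}\quad
\Lambda^\nu(V)=\Lambda^{\nu_1}V\otimes\dots\otimes\Lambda^{\nu_n}V .
\]

\begin{lem}\label{split}
Let $C^\bullet$ be a bounded complex in $\Pol_d(R)$.
\begin{enumerate}
\item If $C^\bullet$ becomes exact after base change to every algebraically closed field, then it is exact.
\item If all modules $H^q(C^\bullet(V))$ are projective, then the cycles and boundaries of $C^\bullet$ belong to $\Pol_d(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the highest differential of $C^\bullet(V)$ is surjective by Nakayama's lemma. It therefore splits, and we conclude by induction on the length. For (2), descending induction on $q$ shows that the cycles and boundaries of $C^\bullet(V)$ are direct summands. They are preserved by the action of $\Gamma^d\Hom(V,V')$, since the differentials commute with it.
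\end{proof}

\section{The triangular cobar complex}\label{sec:cobar}

The goal of this section is to attach a bounded complex of $R$-modules to a pair of polynomial functors. We first define it by means of cochains, which makes its formal properties clear, and then write it out in terms of matrices.

\medskip

Fix $n\ge1$ and let $W=R^n$, with basis $e_1,\dots,e_n$. Let $B$ be the monoid scheme of upper triangular $n\times n$ matrices. For $F,G$ in $\Pol_d(R)$, it acts on the left of $F(W)$ by $b\cdot m=F(b)m$, and on the right of $G(W^*)$ by $p\cdot b=G(b^{\rm t})p$. We write $p\cdot b=\sum_A b^A\,G^Ap$, so that $G^A$ maps $G_{\row A}$ to $G_{\col A}$. Both actions extend to $F(W)\otimes G(W^*)$.

\begin{defn}\label{cochains}
An \emph{$l$-cochain} is a polynomial map $f\colon B^l\to F(W)\otimes G(W^*)$ such that, for a generic diagonal matrix $t$,
\begin{align*}
f(tb_1,b_2,\dots,b_l)&=t\cdot f(b_1,\dots,b_l),\\
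f(\dots,b_it,b_{i+1},\dots)&=f(\dots,b_i,tb_{i+1},\dots),\\
f(b_1,\dots,b_{l-1},b_lt)&=f(b_1,\dots,b_l)\cdot t .
\end{align*}
For $l=0$ the condition is $t\cdot f=f\cdot t$. The cochains form a cosimplicial module. Its codegeneracies set one variable equal to $1$, and its differential is
\begin{multline*}
(d_Bf)(b_1,\dots,b_{l+1})=b_1\cdot f(b_2,\dots,b_{l+1})+\sum_{i=1}^{l}(-1)^if(\dots,b_ib_{i+1},\dots)\\
+(-1)^{l+1}f(b_1,\dots,b_l)\cdot b_{l+1}.
\end{multline*}
We denote by $C^\bullet(F,G)$ the normalized subcomplex, on which all codegeneracies vanish. Its inclusion into the full complex is a quasi-isomorphism.
\end{defn}

Write $m[A_1|\dots|A_l]p$ for the monomial $b_1^{A_1}\cdots b_l^{A_l}\,m\otimes p$, where $m\in F_\mu$ and $p\in G_\nu$. It is a cochain precisely when $\mu=\row A_1$, $\col A_i=\row A_{i+1}$ and $\col A_l=\nu$. Setting $b_i=1$ kills the monomials in which $A_i$ is not diagonal. It is injective on the span of the others, because a diagonal $A_i$ is determined by its neighbours. Hence
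\begin{equation}\label{terms}
C^l(F,G)=\bigoplus_{\mu,\nu}\ \bigoplus_{\cA^l(\mu,\nu)}F_\mu\otimes G_\nu ,
\end{equation}
where $\cA^l(\mu,\nu)$ is the set defined in the introduction. For $l=0$ this set has one element if $\mu=\nu$ and is empty otherwise.

Define integers $c^A_{A',A''}$ by $(b'b'')^A=\sum c^A_{A',A''}\,b'^{A'}b''^{A''}$. By the multinomial theorem,
\[
c^A_{A',A''}=\sum_\theta\ \prod_{i,j}\frac{A_{ij}!}{\prod_h\theta_{ihj}!},
\]
where $\theta$ runs over the arrays in $\bN^{n\times n\times n}$ with $\sum_h\theta_{ihj}=A_{ij}$, $\sum_j\theta_{ihj}=A'_{ih}$ and $\sum_i\theta_{ihj}=A''_{hj}$. Since $d_B$ preserves normalized cochains, the terms involving a diagonal matrix cancel, and we are left with
\begin{equation}\label{differential}
\begin{split}
d_B\bigl(m[A_1|\dots|A_l]p\bigr)={}&\sum_A(F_Am)[A|A_1|\dots|A_l]p\\
&+\sum_{i=1}^l(-1)^i\sum_{A',A''}c^{A_i}_{A',A''}\,m[A_1|\dots|A'|A''|\dots|A_l]p\\
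&+(-1)^{l+1}\sum_Am[A_1|\dots|A_l|A](G^Ap).
\end{split}
\end{equation}
Here $A,A',A''$ run over the non-diagonal upper triangular matrices, and the pair $A'|A''$ takes the place of $A_i$.

\begin{lem}\label{formal}\
\begin{enumerate}
\item We have $C^l(F,G)=0$ for $l>d(n-1)$.
\item The complex $C^\bullet(F,G)$ is exact in each variable and commutes with base change.
\item There is a natural isomorphism $C^\bullet(F,G)\cong C^\bullet(G,F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $h(\mu)=\sum(i-1)\mu_i$ lies between $0$ and $d(n-1)$. For a non-diagonal upper triangular matrix $A$ we have
\[
h(\col A)-h(\row A)=\sum(j-i)A_{ij}>0 .
\]
This proves (1). Part (2) is clear from \eqref{terms}.

For (3), let $w$ be the permutation matrix that reverses the basis. Then $b\mapsto\bar b=wb^{\rm t}w$ is an anti-automorphism of $B$. If we identify $W$ with $W^*$ by $e_i\leftrightarrow e^*_{n+1-i}$, the left action of $b$ becomes the right action of $\bar b$, and conversely. Send $f$ to the cochain
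\[
(b_1,\dots,b_l)\mapsto(-1)^{l(l+1)/2}f(\bar b_l,\dots,\bar b_1),
\]
with the two tensor factors exchanged. Reversing the variables reverses the order of the cofaces, which multiplies $d_B$ by $(-1)^{l+1}$ in degree $l$. The sign compensates for this.
\end{proof}

\section{Resolution by symmetric powers}\label{sec:sym}

In this section we take $G=S^d_V$. Then $G(W^*)$ is the module of polynomial functions of degree $d$ in a variable $x\in\Hom(V,W)$, and $(p\cdot b)(x)=p(bx)$. A cochain is thus a polynomial map $f(b_1,\dots,b_l;x)$ with values in $F(W)$. The terms of $C^\bullet(F,S^d_V)$ are sums of modules $F_\mu\otimes S^\nu(V)$, and they are polynomial functors of $V$. We define
\[
\varepsilon\colon F(V)\to C^0(F,S^d_V),\qquad\varepsilon(m)(x)=F(x)m .
\]
It is natural in $F$ and $V$, and $d_B\varepsilon=0$ because $F(b)F(x)=F(bx)$.

\begin{thm}\label{symmetric}
The map $\varepsilon\colon F(V)\to C^\bullet(F,S^d_V)$ is a quasi-isomorphism in each of the following cases:
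\begin{enumerate}
\item $V$ is free of rank $n$;
\item $n\ge d$;
\item $F=S^d_X$ with $X$ free of rank $n$.
\end{enumerate}
\end{thm}

The proof uses the following fact about the scheme $\Fl(V)$ of complete flags $0=V_0\subset V_1\subset\dots\subset V_n=V\otimes\cO$. Its short proof is given in appendix~\ref{app}.

\begin{lem}\label{flag}
Let $V$ be free of rank $n$. The natural map
\[
\Sym(V^{\oplus n})\to R\Gamma\Bigl(\Fl(V),\Sym\bigl(\textstyle\bigoplus_{i=1}^nV_n/V_{i-1}\bigr)\Bigr)
\]
is a quasi-isomorphism of $\bN^n$-graded modules.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
(1) Over $\Fl(V)$, consider the subbundle of $\Hom(V,W)\otimes\cO$ formed by the maps $x$ that send $V_i$ into the span of $e_1,\dots,e_i$ for all $i$. Equivalently, the $i^{\rm th}$ coordinate of $x$ vanishes on $V_{i-1}$. The polynomial functions of degree $d$ on this subbundle form the vector bundle
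\[
\cS=\Sym^d\bigl(\textstyle\bigoplus_iV_n/V_{i-1}\bigr).
\]
The subbundle is stable under left multiplication by $B$, so $B$ acts on the right of $\cS$. Using $\cS$ in place of $G(W^*)$ in Definition~\ref{cochains}, we obtain a bounded complex of vector bundles $\mathcal C^\bullet$. Restriction of functions gives a chain map $C^\bullet(F,S^d_V)\otimes\cO\to\mathcal C^\bullet$.

We claim that
\begin{equation}\label{onflag}
0\to F(V)\otimes\cO\to\mathcal C^0\to\mathcal C^1\to\cdots
\end{equation}
is exact. The claim is local, so we may choose a basis adapted to the flag. This identifies $V$ with $W$, and the subbundle above with $B$. We may also work with the full cochain complex. For an $l$-cochain $f$ with $l\ge1$ put
\[
(\sigma f)(b_1,\dots,b_{l-1};x)=f(b_1,\dots,b_{l-1},x;1),
\]
which is again a cochain. For $l=0$ put $\sigma f=f(1)\in F(W)$. Substituting into the formula for $d_B$ gives
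\[
\sigma d_Bf=d_B\sigma f+(-1)^{l+1}f,
\]
where $d_B\sigma f$ is to be read as $\varepsilon\sigma f$ if $l=0$. Moreover $\sigma\varepsilon=1$. So the augmented complex is contractible, and the claim follows.

Each $\mathcal C^l$ is a direct sum of bundles $F_\mu\otimes\cS_\nu$. By Lemma~\ref{flag}, it has no higher cohomology and its module of global sections is $C^l(F,S^d_V)$. The degree zero part of the same lemma says that $R\Gamma(\Fl(V),\cO)=R$. The bounded exact sequence \eqref{onflag} therefore stays exact on global sections, which is the assertion.

(2) We may assume that $V$ is free. The augmented complex decomposes according to the weights of $V$. A given weight involves at most $d\le n$ basis vectors, so the corresponding summand also occurs in the complex for $R^n$. It is exact by (1).

(3) Lemma~\ref{formal}\,(3) identifies $C^\bullet(S^d_X,S^d_V)$ with $C^\bullet(S^d_V,S^d_X)$. On both sides the augmentation is the map on $\Sym^d(X\otimes V)$ induced by the algebra homomorphism
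\[
y\otimes v\mapsto\sum_i(y\otimes e_i)\otimes(v\otimes e_i^*),
\]
and the identification respects it. Now apply (1) to the functor $S^d_V$ and the module $X$.
\end{proof}

\begin{rem}
Dualizing case (2) gives a finite resolution of every polynomial functor by sums of tensor products of divided powers. This includes the Weyl functors of all skew shapes. For partitions, compare \cite{SY}.
\end{rem}

\section{Resolution by exterior powers}\label{sec:ext}

In this section we construct the complex $E_n^\bullet(F)$ and prove Theorem~A.

\subsection{Two complexes of cross-effects}
For $0\le i\le k+1$ define $u^i\colon\bZ^k\to\bZ^{k+1}$ as follows. The map $u^0$ inserts a zero at the beginning, $u^{k+1}$ inserts a zero at the end, and otherwise $u^i$ repeats the $i^{\rm th}$ coordinate. Together with the maps that delete a coordinate, these make $k\mapsto\bZ^k$ a cosimplicial group. The transposed maps make $k\mapsto\bZ^k$ a simplicial group, whose faces we denote by $u_i$. It corresponds to the complex $\bZ[1]$ under the Dold--Kan correspondence.

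The module $F(V\otimes\bZ^k)$ is graded by $\bN^k$. Let $F^{(k)}(V)$ be the sum of those graded pieces in which all $k$ degrees are positive. Then $F^{(k)}$ is in $\Pol_d(R)$ and vanishes unless $1\le k\le d$. It is the intersection of the kernels of the codegeneracies, and it is also the quotient by the images of the degeneracies. We thus obtain two normalized complexes, with differentials
\[
\delta=\sum_i(-1)^iF(u^i)\colon F^{(k)}\to F^{(k+1)},\qquad
\partial=\sum_i(-1)^iF(u_i)\colon F^{(k+1)}\to F^{(k)} .
\]
Concretely, $\delta$ is the alternating sum, over $1\le i\le k$, of the maps that repeat the $i^{\rm th}$ copy of $V$ and then project to $F^{(k+1)}$.

\begin{lem}\label{koszul}
Let $Y$ be in $\cP(R)$.
\begin{enumerate}
\item Antisymmetrization $\Lambda^dY\to Y^{\otimes d}=(\Sym^d)^{(d)}(Y)$ is a quasi-isomorphism onto the complex $((\Sym^d)^{(\bullet)}(Y),\partial)$, with $\Lambda^dY$ placed in homological degree $d$.
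\item The projection $(\Lambda^d)^{(d)}(Y)=Y^{\otimes d}\to\Sym^dY$ is a quasi-isomorphism from the complex $((\Lambda^d)^{(\bullet)}(Y),\delta)$, with $\Sym^dY$ placed in cohomological degree $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The first complex is the weight $d$ part of the reduced bar complex of the symmetric algebra of $Y$. The second is dual to the weight $d$ part of the reduced bar complex of the exterior algebra of $Y^*$. The statements are the classical computations
\[
\operatorname{Tor}^{\Sym Y}_*(R,R)=\Lambda^*Y,\qquad\operatorname{Tor}^{\Lambda Y^*}_*(R,R)=\Gamma^*Y^*,
\]
in which the $i^{\rm th}$ group has weight $i$; see for instance \cite{Akin}.
\end{proof}

\subsection{The complex and the comparison maps}

\begin{defn}\label{E}
For $F$ in $\Pol_d(R)$ we put
\[
E_n^q(F)(V)=\bigoplus_{k+l=d+q}C^l(F^{(k)},\Lambda^d_V),
\]
with differential $\delta+(-1)^kd_B$ on the summand indexed by $(k,l)$.
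\end{defn}

By \eqref{terms} these are the terms displayed in Theorem~A. They vanish unless $1-d\le q\le d(n-1)$. The operators $G^A$ in \eqref{differential} are here the maps $\Lambda^{\row A}\to\Lambda^{\col A}$ that comultiply the $i^{\rm th}$ factor into $\bigotimes_j\Lambda^{A_{ij}}$, reorder the factors with the Koszul sign, and multiply along the columns of $A$.

\medskip

We compare $E^\bullet_n(F)$ with $F$ through two auxiliary complexes. Let
\[
D^{j,k}\subset F^{(k)}(V\otimes\bZ^j),\qquad T^{j,k,l}\subset C^l(F^{(k)},S^d_{V\otimes\bZ^j})
\]
be the summands on which all $j$ degrees coming from $\bZ^j$ are positive. We place $D^{j,k}$ in degree $k-j$ and $T^{j,k,l}$ in degree $k+l-j$. The total differentials are
\[
\delta+(-1)^k\partial\qquad\text{and}\qquad\delta+(-1)^kd_B+(-1)^{k+l}\partial ,
\]
where $\partial$ acts through the simplicial structure of $\bZ^j$. We now define chain maps
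\begin{equation}\label{zigzag}
F(V)\xrightarrow{\ \eta\ }\Tot D\xrightarrow{\ \varepsilon\ }\Tot T\xleftarrow{\ \iota\ }E_n^\bullet(F)(V).
\end{equation}

The map $\varepsilon$ is the augmentation of section~\ref{sec:sym} for the functor $F^{(k)}$ and the module $V\otimes\bZ^j$. By naturality it respects the gradings and commutes with $\delta$ and $\partial$.

The map $\iota$ lands in the part $j=d$, and is induced by antisymmetrization $\Lambda^d(V\otimes W^*)\to(V\otimes W^*)^{\otimes d}$. By Lemma~\ref{koszul}\,(1), and since $C^\bullet$ is bounded and exact in its second variable, $\iota$ is a quasi-isomorphism for every $F$.

To define $\eta$, let $c_k=\sum_ie_i\otimes e_i\in\bZ^k\otimes\bZ^k$. We regard the first factor as simplicial and the second as cosimplicial. Let $\eta_k$ be the map
\[
F(1\otimes c_k)\colon F(V)\to F(V\otimes\bZ^k\otimes\bZ^k),
\]
followed by the projection to positive degrees in the first factor $\bZ^k$. The two $\bN^k$-gradings agree on the image of $F(1\otimes c_k)$, so $\eta_k$ takes values in $D^{k,k}$. Since $u_i$ is the transpose of $u^i$, we have
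\[
(1\otimes u^i)c_k=(u_i\otimes1)c_{k+1}.
\]
Apply $F$, take the alternating sum over $i$, and project to the normalized quotient in the simplicial direction. The result is $\delta\eta_k=\partial\eta_{k+1}$. It follows that
\[
\eta=\sum_{k=1}^d(-1)^{k(k-1)/2}\eta_k
\]
takes values in the cocycles of degree $0$.

\subsection{Exactness}

\begin{thm}\label{main}
If $F$ has width at most $n$, then $\varepsilon\eta$ is a quasi-isomorphism. Consequently \eqref{zigzag} induces a natural isomorphism $H^0(E_n^\bullet(F))\cong F$, and $H^q(E_n^\bullet(F))=0$ for $q\ne0$.
\end{thm}

\begin{proof}
We first treat $F=\Lambda^d_X$, where $X$ is free of rank $n$. Lemma~\ref{koszul}\,(2) provides a quasi-isomorphism of complexes of polynomial functors
\[
\pi\colon(F^{(\bullet)},\delta)\to S^d_X[-d].
\]
The complex $C^\bullet$ is bounded and exact in its first variable. So Theorem~\ref{symmetric}\,(3) implies that
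\[
\varepsilon\colon F^{(\bullet)}(V')\to\Tot C^\bullet(F^{(\bullet)},S^d_{V'})
\]
is a quasi-isomorphism for every module $V'$. Take $V'=V\otimes\bZ^j$ and pass to the summand of positive degrees. As only finitely many $j$ contribute, $\varepsilon\colon\Tot D\to\Tot T$ is a quasi-isomorphism.

Put $Y=X\otimes V$. In the same way, $\pi$ induces a quasi-isomorphism from $\Tot D$ to a shift of $((\Sym^d)^{(\bullet)}(Y),\pm\partial)$. Only $\eta_d$ contributes to $\pi\eta$. The element $\eta_d(y_1\wedge\dots\wedge y_d)$ is the multilinear part of $\bigwedge_a\bigl(\sum_iy_a\otimes e_i\otimes e_i\bigr)$, that is,
\[
\sum_{\tau\in\mathfrak S_d}\sgn(\tau)\,(y_{\tau(1)}\otimes e_1\otimes e_1)\wedge\dots\wedge(y_{\tau(d)}\otimes e_d\otimes e_d).
\]
The map $\pi$ sends it to $\sum_\tau\sgn(\tau)\,y_{\tau(1)}\otimes\dots\otimes y_{\tau(d)}$. Thus $\pi\eta$ is antisymmetrization up to sign, which is a quasi-isomorphism by Lemma~\ref{koszul}\,(1). Hence so are $\eta$ and $\varepsilon\eta$. Passing to direct summands of $\Lambda^d_X$, we obtain the theorem for $F=\Lambda^\nu$ with $\nu\in\bN^n$.

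Now let $F$ be arbitrary of width at most $n$. The cone of $\varepsilon\eta$ is a bounded complex of polynomial functors. It depends exactly on $F$ and commutes with base change, and base change does not increase the width. By Lemma~\ref{split}\,(1) we may therefore assume that $R$ is an algebraically closed field. If the theorem holds for two terms of a short exact sequence of functors, then it holds for the third. So it suffices to treat the composition factors of $F$.

The simple objects of $\Pol_d(R)$ are functors $L(\lambda)$ indexed by the partitions $\lambda$ of $d$. The weight $\lambda$ occurs once in $L(\lambda)$, and all weights of $L(\lambda)$ are dominated by $\lambda$ \cite[\S3.5]{Gre}. If $L(\lambda)$ is a composition factor of $F$, then $\lambda$ is a weight of $F$, so $\lambda_1\le n$. We prove the theorem for all such $L(\lambda)$ by induction along the dominance order.

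The conjugate partition $\lambda'$ has at most $n$ parts, so the theorem holds for $\Lambda^{\lambda'}$. The weight $\lambda$ occurs once in $\Lambda^{\lambda'}$ and dominates all its weights. Hence $L(\lambda)$ occurs once as a composition factor of $\Lambda^{\lambda'}$. Every other factor is an $L(\kappa)$ with $\kappa$ strictly dominated by $\lambda$, and then $\kappa_1\le\lambda_1\le n$. The theorem holds for these factors by induction, and therefore also for $L(\lambda)$.
\end{proof}

\section{The composition law}\label{sec:pleth}

We now specialize to $R=\bZ$, $F=\Lambda^r\circ\Lambda^s$ and $d=rs$, with $r,s\ge1$, and describe the resulting complex in combinatorial terms.

\medskip

By a \emph{hypergraph} on a totally ordered set $I$ we mean a set $H$ of $r$ distinct subsets of $I$, the edges, each of size $s$. Let $e_H\in\Lambda^r(\Lambda^s\bZ^I)$ be the wedge product, in lexicographic order, of the basis vectors of $\Lambda^s\bZ^I$ given by the edges. The $e_H$ form a basis, and the weight of $e_H$ is the degree sequence of $H$. A vertex lies on at most $r$ edges, so $F$ has width at most $r$. We take $n=r$.

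Let $\cH_k(\mu)$ be the set of hypergraphs on $\{1,\dots,r\}\times\{1,\dots,k\}$ in which every column $\{1,\dots,r\}\times\{j\}$ meets an edge, and in which the degrees in the $i^{\rm th}$ row add up to $\mu_i$. It indexes a basis of $F^{(k)}(\bZ^r)_\mu$. The operators that enter the differential are given by substitution in $e_H$:
\begin{enumerate}
\item $F^{(k)}_Ae_H$ is the coefficient of $b^A$ after the substitution $e_{(i,j)}\mapsto\sum_{h\le i}b_{hi}\,e_{(h,j)}$.
\item $\delta e_H$ is a sum over $1\le j\le k$. For the $j^{\rm th}$ term, move the columns to the right of $j$ one step to the right, substitute $e_{(i,j)}\mapsto e_{(i,j)}+e_{(i,j+1)}$, discard the hypergraphs that miss a column, and multiply by $(-1)^j$.
\end{enumerate}

\begin{thm}\label{plethysm}
Let $E^\bullet$ be the complex over $\bZ$ with terms
\[
E^q=\bigoplus_{k+l=rs+q}\ \bigoplus_{\mu,\nu\in\bN^r}\ \bigoplus_{\cH_k(\mu)\times\cA^l(\mu,\nu)}\Lambda^{\nu_1}\otimes\dots\otimes\Lambda^{\nu_r}
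\]
and differential $\delta+(-1)^kd_B$, where $d_B$ is given by \eqref{differential}. Its cycles $Z^q$ and boundaries $B^q$ are polynomial functors, and the sequences
\begin{align*}
&0\to Z^q\to E^q\to Z^{q+1}\to0\qquad(q\ne-1),\\
&0\to Z^{-1}\to E^{-1}\to B^0\to0,\\
&0\to B^0\to Z^0\to\Lambda^r\circ\Lambda^s\to0
\end{align*}
are exact. Moreover, with $X_0=1$,
\begin{equation}\label{euler}
\sum_{k,l,\mu,\nu}(-1)^{k+l-rs}\,|\cH_k(\mu)|\,|\cA^l(\mu,\nu)|\,X_{\nu_1}\cdots X_{\nu_r}=P_{r,s}(X_1,\dots,X_{rs}).
\end{equation}
These sequences therefore prove that $[\Lambda^r\circ\Lambda^s]=P_{r,s}([\Lambda^1],\dots,[\Lambda^{rs}])$.
\end{thm}

\begin{proof}
We have $E^\bullet=E^\bullet_r(F)$. The statements about cycles and boundaries follow from Theorem~\ref{main} and Lemma~\ref{split}\,(2).

Let $Q$ be the left side of \eqref{euler}. Evaluate $E^\bullet$ on $\bZ^N$ with $N\ge rs$, and take characters. The character of $\Lambda^i$ is the elementary symmetric polynomial $s_i$ in $x_1,\dots,x_N$. The character of $\Lambda^r\circ\Lambda^s$ is the $r^{\rm th}$ elementary symmetric polynomial in the products $x_{i_1}\cdots x_{i_s}$ with $i_1<\dots<i_s$. By definition of $P_{r,s}$, the latter equals $P_{r,s}(s_1,\dots,s_{rs})$. So $Q(s_1,\dots,s_{rs})=P_{r,s}(s_1,\dots,s_{rs})$, and the $s_i$ are algebraically independent.
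\end{proof}

The map $Z^0\to\Lambda^r\circ\Lambda^s$ sends $z$ to the unique $m$ for which $\iota(z)-\varepsilon\eta(m)$ is a boundary. One can avoid even this description by using the cones of $\varepsilon\eta$ and $\iota$. These are two bounded exact complexes in which every term and every map is given by a formula, and the terms of $\Tot T$ cancel between them.

\begin{ex}
Let $r=2$. The elements of $\cA^l((a,b),(a-c,b+c))$, for $0\le c\le a$, correspond to the ways of writing $c$ as an ordered sum of $l$ positive integers. Counted with the sign $(-1)^l$, they add up to $1$ for $c=0$, to $-1$ for $c=1$, and to $0$ otherwise. With $X_{-1}=0$, formula \eqref{euler} becomes
\[
P_{2,s}=\sum_{a+b=2s}\chi_{a,b}\,(X_aX_b-X_{a-1}X_{b+1}),\qquad\chi_{a,b}=\sum_k(-1)^k|\cH_k(a,b)| .
\]
If we allow columns that meet no edge, the number of hypergraphs on $m$ columns is the polynomial $\sum_k\binom mk|\cH_k(a,b)|$. Its value at $m=-1$ is $\chi_{a,b}$.

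For $s=2$ and $(a,b)=(4,0),(3,1),(2,2)$, this polynomial is
\[
\binom{\binom m2}{2},\qquad\binom m2m^2,\qquad\binom m2^2+\binom{m^2}{2},
\]
respectively. Hence $\chi_{4,0}=\chi_{0,4}=0$ and $\chi_{3,1}=\chi_{2,2}=\chi_{1,3}=1$. We recover
\[
P_{2,2}=(X_3X_1-X_2^2)+(X_2^2-X_1X_3)+(X_1X_3-X_4)=X_1X_3-X_4 .
\]
\end{ex}

\begin{rem}
The complex $E^\bullet$ has terms on both sides of degree $0$, and in general this cannot be avoided. Suppose that $\Lambda^2\circ\Lambda^2$ had a finite left resolution over $\bZ$ by sums of functors $\Lambda^\nu$. Let $V$ have dimension $4$ over a field of characteristic $2$. The modules $\Lambda^\nu(V)$ have good filtrations, so $M=\Lambda^2(\Lambda^2V)$ would have one too \cite[II.4]{Jan}. Comparing characters, $M$ would be the induced module of highest weight $(2,1,1,0)$. But $M$ is its own contravariant dual, so it would be simple and equal to the Weyl module $\mathfrak{sl}_4\otimes\det$. This is false, since $\mathfrak{sl}_4$ contains the scalar matrices. By duality there is no finite right resolution either.
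\end{rem}

\section{Applications to \texorpdfstring{$K$}{K}-theory}\label{sec:K}

In this section we first spell out what Theorem~\ref{plethysm} means for binary complexes. We then compute the higher $K$-groups of the category of polynomial functors.

\subsection{Binary complexes}
Let $X$ be a quasi-compact scheme and $m\ge1$. Grayson \cite{Gra} presents $K_m(X)$ with one generator for each $m$-dimensional bounded acyclic binary multicomplex $P$ of vector bundles. The relations come from short exact sequences and from diagonal multicomplexes.

In \cite[\S8.4]{HKT} every polynomial functor $F$ over $\bZ$ of positive degree is extended to an endofunctor $F_m$ of the category of these multicomplexes. The assignment $F\mapsto F_m$ is exact and compatible with exterior powers, and it takes tensor products to simplicial tensor products. By definition $\lambda^r[P]=[\Lambda^r_m(P)]$. Theorem~\ref{plethysm} therefore has the following consequence.

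\begin{cor}
For every generator $P$, the identity
\[
\lambda^r(\lambda^s[P])=P_{r,s}(\lambda^1[P],\dots,\lambda^{rs}[P])
\]
follows from the relations obtained by evaluating the sequences of Theorem~\ref{plethysm} on $P$, together with the direct sum decompositions of the $E^q$. Here products are simplicial tensor products, and no diagonal relation is used. \qed
\end{cor}

In $K_m(X)$ the simplicial tensor products vanish \cite[\S5.2]{HKT}, so only the summands $\Lambda^\nu$ with a single non-zero entry survive.

\subsection{The \texorpdfstring{$K$}{K}-groups of polynomial functors}
Let $\Pol_{<\infty}(R)$ be the category of finite direct sums of homogeneous polynomial functors, including the constant ones. Identify $\bZ[s_1,s_2,\dots]$ with the ring of symmetric functions, graded by $\deg s_i=i$.

\begin{thm}\label{Kgroups}
For every $m\ge0$, the exact functors $M\mapsto M\otimes\Lambda^\nu$ induce an isomorphism
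\[
K_m(R)\otimes\bZ[s_1,s_2,\dots]\xrightarrow{\ \sim\ }K_m(\Pol_{<\infty}(R)).
\]
\end{thm}

\begin{proof}
Both sides are direct sums over the degree $d$, and the case $d=0$ is trivial. Fix $d\ge1$. The complete symmetric functions $h_\lambda$, for $\lambda$ a partition of $d$, form a basis in degree $d$. The Koszul complexes give $\sum_i(-1)^i[\Lambda^i][\Sym^{j-i}]=0$ for $j\ge1$, which is the relation that defines the $h_j$ in terms of the $s_i$. By the additivity theorem \cite[\S3]{Qui}, the map in question is therefore the one induced by
\[
\Phi\colon\prod_\lambda\cP(R)\to\Pol_d(R),\qquad(M_\lambda)\mapsto\bigoplus_\lambda M_\lambda\otimes S^\lambda .
\]

Take $n=d$ in Theorem~\ref{symmetric}. We obtain a bounded exact sequence of exact endofunctors of $\Pol_d(R)$ that begins with the identity. Each of its other terms is a direct sum of functors $F\mapsto F_\mu\otimes S^\nu$, and so factors through $\Phi$. By additivity, $\Phi_*$ is surjective.

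Let $\Psi$ be the exact functor $F\mapsto(F_\mu)$, where $\mu$ runs over the partitions of $d$. Then $\Psi_*\Phi_*$ is multiplication by the matrix of ranks of the weight spaces $(S^\lambda)_\mu$. This matrix expresses the $h_\lambda$ in terms of the monomial symmetric functions, so it is invertible over $\bZ$ \cite[I.2]{Mac}. Hence $\Phi_*$ is injective.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{flag}}\label{app}

Let $Q_i=V_n/V_{n-i}$ be the tautological quotient of rank $i$. Let $\Fl_i$ be the scheme of partial flags $V\otimes\cO=Q_n\to Q_{n-1}\to\dots\to Q_i$, so that $\Fl_1=\Fl(V)$ and $\Fl_n=\Spec R$. On $\Fl_i$ consider the $\bN^n$-graded sheaf
\[
\mathcal R_i=\Sym\bigl(Q_i^{\oplus i}\oplus Q_{i+1}\oplus\dots\oplus Q_n\bigr).
\]
Then $\mathcal R_1$ is the sheaf in the lemma, and $\mathcal R_n=\Sym(V^{\oplus n})$. It suffices to show that the natural map $\mathcal R_{i+1}\to R\pi_*\mathcal R_i$ is an isomorphism, where $\pi\colon\Fl_i\to\Fl_{i+1}$ is the projection.

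The morphism $\pi$ is the $\mathbb P^i$-bundle of line subbundles $\cO(-1)\subset Q_{i+1}$, and $Q_i=\pi^*Q_{i+1}/\cO(-1)$. Thus $\mathcal R_i$ is the quotient of $\pi^*\mathcal R_{i+1}$ by the ideal generated by the subbundle $\cO(-1)^{\oplus i}$ of linear forms. It is resolved by the Koszul complex with terms
\[
\Lambda^j\bigl(\cO(-1)^{\oplus i}\bigr)\otimes\pi^*\mathcal R_{i+1},\qquad0\le j\le i .
\]
The bundle $\Lambda^j(\cO(-1)^{\oplus i})$ is a direct sum of copies of $\cO(-j)$. On a $\mathbb P^i$-bundle we have $R\pi_*\cO=\cO$, and $R\pi_*\cO(-j)=0$ for $1\le j\le i$. The assertion now follows from the projection formula. \qed

\end{document}
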